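\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\hdim}{\mathop{\rm hdim}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{\textbf{On the Hausdorff dimension of groups generated by finite automata}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Self-similar groups of finite type acting on the $p$-adic tree have rational Hausdorff dimension. We show that
rationality fails for finitely generated self-similar groups, and already for groups generated by finite
automata. For every prime $p$ and every finitely presented graded $\F$-algebra we construct an automaton group
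of $p$-adic automorphisms whose dimension is a fractional linear function of a value of the Hilbert series of
the algebra. Consequently, there is an automaton group of transcendental Hausdorff dimension over the binary
alphabet, and no algorithm decides whether the dimension of an automaton group equals a given rational number.

\vspace{0.2cm}\noindent\textbf{Keywords}: self-similar group, automaton group, Hausdorff dimension,
group of finite type, Hilbert series
\end{abstract}

\section{Introduction}

The size of a group acting on a rooted tree is measured by the Hausdorff dimension of its closure, which
records how fast the quotients by level stabilizers grow \cite{Aber,BSh}. The natural ambient group is the
group $\Gamma_p$ of $p$-adic automorphisms; for $p=2$ it is the whole automorphism group of the binary tree. The
Grigorchuk group has dimension $5/8$ in $\Gamma_2$ \cite{G00}, and Grigorchuk raised the problem of which
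numbers are dimensions of self-similar groups \cite[Section~7]{G05}.

The main tool for computing dimensions has been the theory of self-similar groups of finite type, that is,
groups defined by a finite group of allowed local patterns. They arise as closures of regular branch groups,
and their dimension is rational \cite{Bar,Sun}. Bondarenko and Samoilovych \cite{BS} characterized the
level-transitive groups of finite type that are topologically finitely generated, and showed that these are
closures of groups generated by finite automata. Radi \cite{Radi} gave a sufficient condition for the closure
of an automaton group to be of finite type. Rational values also occur for many automaton groups whose closure is not of finite type,
such as the Basilica group and its relatives \cite{PR}.

Irrational values are known once either self-similarity or finite generation is given up. Ab\'ert and Vir\'ag
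\cite{AV} realized every number in $[0,1]$ by a finitely generated subgroup of $\Gamma_p$, and Siegenthaler
\cite{Sieg} found explicit spinal groups of transcendental dimension. These constructions are not self-similar.
Fari\~na-Asategui \cite{FA} realized every number in $[0,1]$ by a closed self-similar group, without finite
generation. As far as we know, it has remained open whether a finitely generated self-similar subgroup of
$\Gamma_p$, in particular an automaton group, can have irrational dimension.

We answer this question for every prime $p$. In Theorem~\ref{thm_dim} we associate an automaton group to every
finite set of homogeneous polynomials in two noncommuting variables and compute its dimension exactly.
Theorem~\ref{thm_alg} shows that the Hilbert series of every finitely presented graded algebra appears in this
way. It follows that the dimension of an automaton group can be transcendental (Corollary~\ref{cor_trans}), and
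that its equality to a given rational number is undecidable (Corollary~\ref{cor_undec}). All our groups are
level-transitive and weakly branch, and their closures lie between two fixed groups of finite type.

We describe tree automorphisms by polynomials, following Kaloujnine \cite{Kal}. Closed subgroups obtained by
prescribing the allowed polynomials on each level appear in \cite{Kal,FA}. The new point is to read these
polynomials as elements of a free associative algebra. We choose the allowed ones so that a single finite-state
automorphism performs left multiplication by a given element on infinitely many levels, and this makes the
group finitely generated.

\section{Groups defined by polynomial labels}

In this section we fix notation and construct the groups. Throughout, $p$ is a prime, $q=p-1$, and $X=\F$.

\vspace{0.2cm}\textbf{The group $\Gamma_p$.} The vertices of the tree $X^{*}$ are the finite words
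$x_1x_2\ldots x_n$ over $X$. The group $\Gamma_p$ consists of the automorphisms $g$ that replace each letter
$x_{n+1}$ by
\[
x_{n+1}+g_n(x_1,\ldots,x_n),\qquad n\geq 0,
\]
where the $g_n:X^n\to\F$ are arbitrary functions, called the \textit{labels} of $g$. We use left actions, so
$(gh)_n=h_n+g_n\circ h$. For $f:X^n\to\F$ we write $[f]$ for the automorphism whose only nonzero label is $f$.
An automorphism $g$ acts on $X^n$ as the product $[g_0][g_1]\cdots[g_{n-1}]$.

The \textit{section} $g_{(v)}$ of $g$ at a vertex $v$ is defined by $g(vw)=g(v)g_{(v)}(w)$. A group is
\textit{self-similar} if it contains the sections of its elements. It is an \textit{automaton group} if it is
generated by a finite set that is closed under taking sections.

\vspace{0.2cm}\textbf{Hausdorff dimension.} For $G<\Gamma_p$ let $G|_{X^n}$ be the permutation group induced on
the $n$-th level. By \cite{Aber,BSh}, the Hausdorff dimension of the closure of $G$ in $\Gamma_p$ is
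\[
\hdim G=\liminf_{n\to\infty}\frac{\log_p\big|G|_{X^n}\big|}{1+p+\ldots+p^{n-1}}.
\]
If $G$ is of finite type, with a minimal pattern group of depth $d$ whose $(d-1)$-th level stabilizer has order
$p^r$, then the count in the proof of \cite[Proposition~1]{BS} gives $\hdim G=r/p^{d-1}$.

\vspace{0.2cm}\textbf{Labels as noncommutative polynomials.} Let $\A=\bigoplus_n\A_n$ be the free associative
$\F$-algebra on the \textit{digits} $0,1,\ldots,q$, graded by the length of words. We identify $\A_n$ with the
space of functions $X^n\to\F$ by
\[
i_1i_2\ldots i_n\ \longleftrightarrow\ x_n^{i_1}x_{n-1}^{i_2}\cdots x_1^{i_n}.
\]
Note the reversal: the first digit is the exponent of the last variable. Juxtaposition and powers of digits
refer to concatenation in $\A$, and $*$ denotes the pointwise product of functions. For a graded subspace $V$ we
put $V_n=V\cap\A_n$.

For $f\in\A_n$ and $m\leq n$ we have a unique expansion $f=\sum_{|w|=m}(f/w)\,w$ over the words $w$ of length
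$m$. We call $f/w$ a \textit{right quotient} of $f$. Then $(f/w)/v=f/(vw)$. For $n\geq 1$ the section of $[f]$
at a letter $\lambda\in X$ is $[\sum_i\lambda^i\,(f/i)]$.

For $u\in\A_m$ the automorphism $[u]$ changes only $x_{m+1}$, which corresponds to the position $n-m$ in words
of length $n$. If $g\in\A_{n-m-1}$, $j$ is a digit, and $w$ is a word of length $m$, then
\begin{equation}\label{eq_subst}
(g\,j\,w)\circ[u]=g\,j\,w+\sum_{i<j}\binom{j}{i}\,g\,i\,\big(w*u^{*(j-i)}\big).
\end{equation}

\vspace{0.2cm}\textbf{Blocks and prefixes.} Consider two words of length $12$, which we call \textit{blocks}:
\[
\ba=0\,qqqqq\,0\,10\,q\,00,\qquad \bb=0\,qqqqq\,0\,01\,q\,00 .
\]
They freely generate a subalgebra $\F\langle\ba,\bb\rangle$ of $\A$. Fix a nonempty finite set $S$ of nonzero
homogeneous elements of positive degree in this subalgebra. Let $L$ be the largest degree in $\A$ of an element
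of $S$, so $L$ is a multiple of $12$. Let $C$ be the unital subalgebra generated by $S$, and let $P$ be the
span of all right quotients of homogeneous elements of $C$. Every word occurring in $P$ is a prefix of a
product of blocks. We put
\[
H_S(x)=\sum_{k\geq 0}\dim(P_{12k})\,x^k .
\]
The space $P$ has the following properties.
\begin{itemize}
\item[(P1)] $P/w\subset P$ for every word $w$, and $CP\subset P$.
\item[(P2)] $P_n=\sum_i P_{n+1}/i$ for every $n$.
\item[(P3)] If $v$ is a word and $n\geq L$, then $(P/v)_n\subset\sum_{c\in S}c\,(P/v)$.
\end{itemize}
Indeed, (P1) and (P3) follow from the identity $(cc')/w=c\,(c'/w)$, valid for $|w|\leq\deg c'$. For (P2),
choose a word $w_0$ that occurs in some $c_0\in S$. Then $c/w$ is a scalar multiple of $(cc_0)/(ww_0)$.

\vspace{0.2cm}\textbf{Allowed labels.} Let $E$ be the span of all elements
\begin{equation}\label{eq_E}
f\,i\,z,\qquad f\in P/(jj')\ \mbox{ homogeneous},\quad i<j,
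\end{equation}
where $i,j,j'$ are digits and the word $z$ is empty or starts with a digit not exceeding $j'$. Informally, we
follow an element of $P$, lower one of its digits, do not increase the next digit, and then continue
arbitrarily. The position $\deg f+1$ of the digit $i$ is called the \textit{drop position}. Put $F=P+E$.

Every homogeneous $c\in C$ of positive degree has the form $c=(c/0)\,0$. Let $\hat c=(c/0)\,1$, and let $T$ be
the span of all elements $\hat c\,0^m$, $m\geq 0$.

It follows from (P1) that $F$ is closed under right quotients and that $C(F+T)\subset F+T$. Every nonempty word
occurring in $F+T$ starts with $0$. In other words, the functions in $F_m+T_m$ do not depend on $x_m$.

\begin{proposition}\label{prop_closed}
If $u\in F_m+T_m$ and $n>m$, then the spaces $F_n$ and $F_n+T_n$ are invariant under the map
$f\mapsto f\circ[u]$. Consequently, the automorphisms whose labels all lie in $F+T$ form a closed subgroup of
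$\Gamma_p$.
\end{proposition}
\begin{proof}
Since $u$ does not depend on $x_m$, all words in $w*u^{*k}$ have the same first digit as $w$. Hence
\eqref{eq_subst} gives the following.
\begin{itemize}
\item[$(*)$] If $g\in P/(jj')$ has degree $n-m-1$, and the word $w$ of length $m$ is empty or starts with a digit not
exceeding $j'$, then $(g\,j\,w)\circ[u]-g\,j\,w\in E$.
\end{itemize}
Put $s=n-m$. Words with the digit $0$ in position $s$ are fixed by $[u]$. We consider three kinds of spanning
elements.

Let $f\in P_n$, and write $f=\sum_{j,w}(f/(jw))\,j\,w$ with $|w|=m$. If $w$ starts with $j'$, then
$f/(jw)\in P/(jj')$. If $w$ is empty, then $f/j\in\sum_{j'}P/(jj')$ by (P2). So $(*)$ applies to every term.

Let $f\,i\,z$ be as in \eqref{eq_E}. If $s<\deg f$, we expand $f\in P$ in the same way and apply $(*)$. If
$s=\deg f$, we write $f=\sum_k(f/k)\,k$. Here $f/k\in P/(kj)$, because $f\in P/j$, and the digit after $k$ is
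$i<j$. So $(*)$ applies again. If $s>\deg f$, the substitution does not change $f$ and increases neither $i$ nor
the first digit of $z$, so the result lies in $E$.

Finally, consider $\hat c\,0^r=(c/0)\,1\,0^r$. The element $c/0$ belongs to $P$, and all its words end with $0$.
Hence for $s<\deg c$ a nonzero digit in position $s$ is followed by another digit of $c/0$, and $(*)$ applies as
in the first case. For $s=\deg c$ we get $\hat c\,0^r+c\,u\in F+T$. For $s>\deg c$ nothing changes.

The last statement follows from $(gh)_n=h_n+g_n\circ[h_0]\circ\ldots\circ[h_{n-1}]$, since a nonempty subset of a
finite group that is closed under multiplication is a subgroup.
\end{proof}

\vspace{0.2cm}\textbf{The group $G_S$.} For $c\in S$ and a residue $r$ modulo $L+1$ define
\[
e_{c,r}=\prod_{m\geq 0,\ m\equiv r}\,[\hat c\,0^m].
\]
If $\ell=\deg c$, then the factor $[\hat c\,0^m]$ involves only the letters $x_{m+1},\ldots,x_{m+\ell+1}$.
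Different factors therefore involve disjoint sets of letters and commute. Put
\[
G_S=\big\langle\, e_{c,r}\ \ (c\in S,\ r\bmod L+1),\quad [f]\ \ (f\in F_n,\ n\leq L+3)\,\big\rangle .
\]

\begin{proposition}\label{prop_aut}
The group $G_S$ is an automaton group, and an automaton generating it can be computed from $S$. All labels of
elements of $G_S$ lie in $F+T$.
\end{proposition}
\begin{proof}
Since $F$ is closed under right quotients, the sections of the generators $[f]$ are again among these
generators. The section of $e_{c,r}$ at a letter $\lambda$ is $e_{c,r-1}$ if $r\not\equiv0$, and it is
$[\lambda\,(c/0)]\,e_{c,r-1}$ if $r\equiv 0$. The extra factor has its label in $P_{\ell-1}$, and its sections
become trivial after $\ell\leq L$ further letters, before the next extra factor appears. Thus every section of
$e_{c,r}$ has the form $[f]\,e_{c,r'}$ with $f\in P_n$, $n<L$. So the generators have finitely many sections,
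all in $G_S$, and these are explicitly computable. The last statement follows from
Proposition~\ref{prop_closed}.
\end{proof}

\section{Hausdorff dimension of the groups $G_S$}

\begin{theorem}\label{thm_dim}
The automaton group $G_S<\Gamma_p$ contains $[f]$ for every homogeneous $f\in F$, and
\[
\hdim G_S=\kappa\,H_S(p^{-12})+p(p-1)\big(H_S(p^{-12})-1\big),
\]
where $\kappa=p^{-1}-p^{-5}+p^{-6}-p^{-7}+p^{-9}$.
\end{theorem}
\begin{proof}
We prove the first statement by induction on $n=\deg f$. For $n\leq L+3$ it holds by definition. Let $n>L+3$
and consider the subspace
\[
M=\{f\in F_n: [f]\in G_S\}.
\]
We show that $M=F_n$ in three steps.

\textit{Step 1: left multiplication.} Let $c\in S$, $m=n-\deg c$, and $u\in F_m$. Then $[u]\in G_S$ by
induction. Write $e=e_{c,m}$ as $e'te''$, where $t=[\hat c\,0^m]$, the factor $e'$ involves only
$x_1,\ldots,x_m$, and $e''$ involves only letters after $x_{n+1}$. Then
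\[
e^{-1}[u]e=t^{-1}[u']\,t,\qquad u'=u\circ e'.
\]
By Proposition~\ref{prop_closed}, the map $u\mapsto u'$ is a bijection of $F_m$. The automorphism $t$ adds to
$x_{n+1}$ the product of $x_{m+1}$ and the function $c/0$ of $x_{m+2},\ldots,x_n$, while $[u']$ adds $u'$ to
$x_{m+1}$. Therefore $t^{-1}[u']\,t=[u']\,[-c\,u']$, and we obtain $c\,F_m\subset M$. By (P3), the space $M$
contains $P_n$ and all elements \eqref{eq_E} of degree $n$ with drop position greater than $L$.

\textit{Step 2: differentiation.} Let $\partial_s$ be the formal partial derivative with respect to the
variable in position $s$. Let $f\in M$ and $u\in F_{n-s}$. For every $\lambda\in\F$ we have
$[\lambda u]^{-1}[f][\lambda u]=[f\circ[\lambda u]]\in G_S$, so $M$ contains
\[
f\circ[\lambda u]=\sum_{k=0}^{p-1}\frac{\lambda^k}{k!}\;u^{*k}*\partial_s^kf .
\]
Here $u$ is regarded as a function on $X^n$. Since $\lambda$ takes $p$ values, $M$ contains each coefficient of
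this polynomial in $\lambda$. Thus $M$ is closed under $f\mapsto u*\partial_sf$.

The words $0q^r$ with $r\leq 3$ belong to $P/(qq)$. Hence $F$ contains every word that starts with $0q^ri$, where
$r\leq3$ and $i<q$. In particular $F$ contains all the words $0\ldots0$, so $M$ is closed under every
$\partial_s$.

\textit{Step 3: small drop positions.} We show by downward induction on $s\leq L$ that $M$ contains the
elements \eqref{eq_E} of degree $n$ with drop position $s$. Write $s=12k+s_0$, where
$s_0\in\{2,3,4,5,6,8,9,10\}$ is a position at which some block has a nonzero digit. For every
$g\in P_{12k+12}$ the element
\[
\tilde g=g\,0\,q\,0\ldots0\in\A_n
\]
is of the form \eqref{eq_E} with drop position $12k+15>s$. So $\tilde g\in M$. Write $g=g_a\ba+g_b\bb$. By (P2),
the elements $g_a$ and $g_b$ span $P_{12k}$ as $g$ varies. Hence the elements $f$ that occur in \eqref{eq_E} with
drop position $s$ are spanned by those in the following table.
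\[
\begin{array}{c|c|c|c}
s_0 & f & (j,j') & \mbox{element of } M\\ \hline
2,\ldots,5 & g_a\,0q^{s_0-2},\ \ g_b\,0q^{s_0-2} & (q,q) & \partial_{12k+8}\,\tilde g,\ \ \partial_{12k+9}\,\tilde g\\
6 & g_a\,0q^{4},\ \ g_b\,0q^{4} & (q,0) & \partial_{12k+8}\,\tilde g,\ \ \partial_{12k+9}\,\tilde g\\
8 & g_a\,0q^50 & (1,0) & \tilde g\\
9 & g_b\,0q^500 & (1,q) & \tilde g\\
10 & g/(q00) & (q,0) & \tilde g
\end{array}
\]
In the indicated element of $M$, the terms with a nonzero digit in position $s$ add up to $f\,j\,w$, where $w$
is a single word with first digit $j'$. Moreover, the $t$-th digit of $w$ is $q$ for some $t$ with
$2\leq t\leq5$. One takes $t=2$ for $s_0=2,3,4,8$, then $t=4$ for $s_0=6,10$, and $t=5$ for $s_0=5,9$.

Let $z=z_1z_2\ldots$ be any word of length $n-s$ with $z_1\leq j'$. Let $w'$ be the word that has the digits
$z_1$ and $z_t$ in places $1$ and $t$, and zeros elsewhere. Applying derivatives in positions greater than $s$
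and multiplying by a nonzero scalar, we replace $w$ by $w'$. Let $u$ be obtained from $z$ by replacing $z_1$ and
$z_t$ with zeros. Then $w'*u=z$, and $u\in F$ by Step~2, because $u$ starts with $0q^ri$ for some $r\leq t-2$ and
$i<q$. The operator $u*\partial_s$ kills the terms with $0$ in position $s$ and produces a nonzero multiple of
$f\,(j-1)\,z$. Further applications of $\partial_s$ give $f\,i\,z\in M$ for all $i<j$. This proves that
$M=F_n$.

It remains to compute the dimension. The group $G_S$ contains all products $[f_0]\cdots[f_{n-1}]$ with
$f_k\in F_k$. Together with Proposition~\ref{prop_aut} this gives
\begin{equation}\label{eq_bounds}
\sum_{k<n}\dim F_k\ \leq\ \log_p\big|G_S|_{X^n}\big|\ \leq\ \sum_{k<n}(\dim F_k+\dim T_k).
\end{equation}
The spaces $P_n$ and $T_n$ have dimension $O(2^{n/12})=o(p^n)$, and so does the span of the elements
\eqref{eq_E} of degree $n$ with empty $z$. By the table, the remaining elements \eqref{eq_E} span the sum over
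$k\geq0$ of the spaces
\[
\begin{array}{ll}
P_{12k}\;0q^ri\;\A\quad(0\leq r\leq 3,\ i<q), \qquad & P_{12k}\;0q^4i0\;\A\quad (i<q),\\[3pt]
P_{12k}\;0q^5000\;\A, & \big(P_{12k+12}/(q00)\big)\;i0\;\A\quad(i<q).
\end{array}
\]
The third space combines the rows $s_0=8$ and $s_0=9$. This sum is direct: a word occurring in it determines the
summand by the place and the way in which it stops being a prefix of a product of blocks. Put
$h_k=\dim P_{12k}\leq 2^k$, and note that $P_{12k+12}/(q00)$ has dimension $h_{k+1}$. We obtain
\[
\lim_{n\to\infty}\frac{\dim F_n}{p^n}=\sum_{k\geq0}p^{-12k}
\Big(\big(q(p^{-2}+p^{-3}+p^{-4}+p^{-5})+qp^{-7}+p^{-9}\big)h_k+qp^{-11}h_{k+1}\Big).
\]
The coefficient of $h_k$ is $\kappa$, and $h_0=1$, so the right-hand side is the number in the statement. By
\eqref{eq_bounds} it equals $\hdim G_S$.
\end{proof}

\begin{remark}
For the binary tree the formula reads $\hdim G_S=\frac{1269}{512}\,H_S(2^{-12})-2$.
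\end{remark}

\begin{remark}
The group $G_S$ contains $[f]$ for every function $f$ that does not depend on its last two variables. Hence it
is level-transitive and has nontrivial elements supported below every vertex, that is, it is weakly branch. Its
closure contains the group of finite type of depth $3$ whose labels do not depend on the last two variables. It
is contained in the group of finite type of depth $2$ whose labels do not depend on the last variable.
\end{remark}

\section{A few applications}

By a \textit{finitely presented graded algebra} we mean a quotient $R=\F\langle D\rangle/I$, where $D$ is a
finite set of generators of degree one and the ideal $I$ is generated by finitely many homogeneous elements of
positive degree. Its \textit{Hilbert series} is $H_R(x)=\sum_n\dim(R_n)x^n$. After adding generators that are
declared to be zero, we may assume that $|D|=2^{\ell-1}$ for some $\ell\geq1$.

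\begin{theorem}\label{thm_alg}
For every prime $p$ and every $\ell\geq 1$ one can compute rational numbers $\alpha,\beta,\gamma$ with $\beta>0$
and the following property. From any finitely presented graded $\F$-algebra $R$ with $2^{\ell-1}$ generators one
can construct an automaton group $G<\Gamma_p$ such that
\[
\hdim G=\alpha+\frac{\beta}{\gamma+H_R(p^{-24\ell})}.
\]
\end{theorem}
\begin{proof}
Identify $D$ with the set of products of $\ell$ blocks that start with $\bb$, and put $J=\ba^{\ell}$. We treat
$J$ and the elements of $D$ as symbols of two \textit{kinds}. The kind of a symbol is determined by its first
block. Let $\theta:\F\langle D\rangle\to\F\langle\ba,\bb\rangle$ be the injective homomorphism given by
$\theta(t)=tJ$ for $t\in D$. Let $r_1,\ldots,r_n$ be nonzero homogeneous generators of $I$, and take $G=G_S$ for
\[
S=\{Jt,\ tJ : t\in D\}\cup\{J\theta(r_1),\ldots,J\theta(r_n)\}.
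\]

Every word occurring in an element of $S$ is \textit{alternating}, meaning that neighboring symbols have
different kinds. Cut a product of elements of $S$ wherever two symbols of the same kind meet. Each piece has
one of the forms
\[
(Jt_1)\cdots(Jt_k),\qquad (t_1J)\cdots(t_kJ),\qquad (Jt_1)\cdots(Jt_k)\,J\theta(r_i)\,(t'_1J)\cdots(t'_l J).
\]
Let $U$, $U'$, $U''$ be the spans of the pieces of these three forms, with $k\geq1$ in the first two. The
piece of the third form equals $J\theta(t_1\cdots t_k\,r_i\,t'_1\cdots t'_l)$, so $U''=J\theta(I)$.

Every alternating word is a prefix of a word in $U$ or in $U'$. It follows that $\bigoplus_kP_{12k}$ is the sum
of $\F$ and the spaces
\[
V_1\cdots V_m\,W,\qquad m\geq0,\quad V_i\in\{U,U',U''\}.
\]
Here $W$ is the span of all nonempty products of blocks that are prefixes of alternating words starting with a
given kind, and each factor starts with the kind with which the previous factor ends. The sum is direct, because
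the cuts can be read off from a word.

Put $x=p^{-12}$ and $y=x^{\ell}$. Define the \textit{weight} of a graded subspace
$V\subset\F\langle\ba,\bb\rangle$ as $\sum_k\dim(V_{12k})x^k$. All weights are finite, since $2x<1$. The weights
of $U$ and $U'$ and the weight of $U''$ are, respectively,
\[
\xi=\frac{|D|y^2}{1-|D|y^2}\qquad\mbox{and}\qquad \eta=y\left(\frac{1}{1-|D|y^2}-H_R(y^2)\right).
\]
The weights $\omega_1,\omega_2$ of the two spaces $W$, starting with $J$ and with a symbol of $D$, are sums of
finitely many geometric series. They are positive rational numbers depending only on $p$ and $\ell$.

Let $A_1$ be the total weight of the products $V_1\cdots V_m$ that are empty or end with $J$. Let $A_2$ be the
total weight of those that are empty or end with a symbol of $D$. Separating the last factor, we get
\[
A_1=1+\xi A_2+\eta A_1,\qquad A_2=1+\xi A_1 .
\]
Hence $A_1=(1+\xi)/(1-\xi^2-\eta)$, and
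\[
H_S(x)=1+\omega_1A_1+\omega_2A_2=1+\omega_2+\frac{(\omega_1+\omega_2\xi)(1+\xi)}{1-\xi^2-\eta}.
\]
It remains to substitute the value of $\eta$ and apply Theorem~\ref{thm_dim}.
\end{proof}

\vspace{0.2cm}\textbf{Transcendental dimension.} The first finitely presented graded algebra with a
non-rational Hilbert series is due to Shearer \cite{She}. We use a variant of a well-known example of this kind,
whose series counts partitions.

\begin{corollary}\label{cor_trans}
For every prime $p$ there is an automaton group $G<\Gamma_p$ whose Hausdorff dimension is transcendental.
\end{corollary}
\begin{proof}
Let $R$ be generated by $u,v,s,t$, put $z=st$, and impose the relations
\[
uz=zu,\qquad vz=uvu,\qquad v^2u=0,\qquad su=sv=ss=ut=vt=tt=0 .
\]
The first two relations give $(vu^ivu^{i+1})z=vu^{i+1}vu^{i+2}$, so $vu^ivu^{i+1}=0$ for all $i\geq0$. Consider
the rewriting rules
\[
uz\to zu,\qquad vz\to uvu,\qquad vu^ivu^{i+1}\to0\quad(i\geq0),
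\]
together with the six zero products. They decrease words in the degree-lexicographic order with $v>u>s>t$.
The overlap of $vu^ivu^{i+1}$ with $uz$ is resolved by the identity above. In the overlaps $suz$, $svz$, $uzt$,
$vzt$ both reductions lead to zero, and all other overlaps are between zero rules. By the diamond lemma
\cite{Ber}, a basis of $R$ consists of the words
\[
t^{\varepsilon}z^ku^{n_0}\,vu^{n_1}\cdots vu^{n_r}\,s^{\varepsilon'},\qquad
\varepsilon,\varepsilon'\in\{0,1\},\quad k,n_0,r\geq0,\quad n_1\geq\ldots\geq n_r\geq0 .
\]
Therefore
\[
H_R(x)=\frac{1+x}{(1-x)^2}\prod_{n\geq1}\frac{1}{1-x^n}.
\]
By Nesterenko's theorem \cite{Nes}, the values of the Eisenstein series $E_2,E_4,E_6$ at an algebraic number $x$
with $0<|x|<1$ are algebraically independent. Hence
$x\prod_n(1-x^n)^{24}=(E_4(x)^3-E_6(x)^2)/1728$ is transcendental for such $x$. Thus $H_R(p^{-72})$ is
transcendental, and Theorem~\ref{thm_alg} applies with $\ell=3$.
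\end{proof}

\vspace{0.2cm}\textbf{Undecidability.} Undecidable properties of Hilbert series were found by Anick \cite{An}.
We give a short argument that works over $\F$. It uses the following known fact (see \cite{CN}): no algorithm
decides whether a given finite list of nonidentity elements of the monoid $\{0,1\}^*\times\{0,1\}^*$ freely
generates a free submonoid.

\begin{corollary}\label{cor_undec}
Fix a prime $p$. There is no algorithm that, given a finite automaton generating a group $G<\Gamma_p$ and a
rational number $\delta$, decides whether $\hdim G=\delta$.
\end{corollary}
\begin{proof}
Let $(u_1,v_1),\ldots,(u_s,v_s)$ be a list as above. Choose $\lambda\geq2$ with $\lambda\geq|u_i|+|v_i|$ for all
$i$. In the monoid $B=\{0,1\}^*\times\{0,1\}^*\times z^*$ consider the elements
$f_i=(u_i,v_i,z^{\lambda-|u_i|-|v_i|})$ of length $\lambda$. They are free generators if and only if the
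original pairs are. Indeed, a nontrivial relation $V=V'$ between the pairs yields the relation $VV'=V'V$
between the $f_i$. It is nontrivial, since $V$ and $V'$ cannot be different powers of one word.

Let $g(x)$ be the growth series of the submonoid generated by the $f_i$, with respect to the length in $B$. For
$0<x<1/s$ we have $g(x)\leq(1-sx^{\lambda})^{-1}$, with equality if and only if the $f_i$ are free generators.

Define an algebra $R_0$ with generators of four types: the letters $c_1,\ldots,c_s,e$; a letter $\varepsilon$;
the five generators of $B$; and a letter $\omega$. Impose the commutation relations of $B$ and the relations
\[
c_ie^{\lambda-1}\varepsilon=\varepsilon f_i,\qquad i=1,\ldots,s.
\]
In addition, declare a product of two generators to be zero unless the pair of their types is $(1,1)$, $(1,2)$,
$(2,3)$, $(3,3)$, $(3,4)$, or $(2,4)$. Call a word of type $1$ letters \textit{reduced} if it does not end with
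any $c_ie^{\lambda-1}$. The generating series of reduced words is $W(x)=(1-sx^{\lambda})/(1-(s+1)x)$.

Orient the displayed relations from left to right. Their overlaps with the zero products reduce to zero on both
sides, and the same holds for the commutation relations. By the diamond lemma, a basis of $R_0$ consists of the
nonempty words of type $1$ letters and the elements
\[
b,\qquad b\,\omega,\qquad w\,\varepsilon\,b,\qquad w\,\varepsilon\,b\,\omega,
\]
where $b\in B$ and $w$ is reduced. So $H_{R_0}$ is an explicit rational function. The ideal generated by
$\varepsilon\omega$ is spanned by the basis elements $w\,\varepsilon\,b\,\omega$ in which $b$ lies in the
submonoid generated by the $f_i$. Hence the algebra $R=R_0/(\varepsilon\omega)$ satisfies
\[
H_R(x)=H_{R_0}(x)-x^2W(x)\,g(x).
\]

Let $G$ be the group given by Theorem~\ref{thm_alg} for $R$. At $x=p^{-24\ell}$ we have $(s+1)x<1$ and
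$W(x)>0$. Let $\delta$ be the rational number obtained from the formula of that theorem by replacing $g(x)$ with
$(1-sx^{\lambda})^{-1}$. It is well defined: the replaced value of $H_R(x)$ is still at least $1$, while
$\gamma+1>0$, as one sees by applying the proof of the theorem to the algebra $\F$. Then $\hdim G=\delta$ if and
only if the given pairs are free generators.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aber} A.~G.~Abercrombie, Subgroups and subrings of profinite rings, \textit{Math. Proc. Cambridge
Philos. Soc.} \textbf{116} (1994), 209--222.

\bibitem{AV} M.~Ab\'ert, B.~Vir\'ag, Dimension and randomness in groups acting on rooted trees,
\textit{J. Amer. Math. Soc.} \textbf{18} (2005), 157--192.

\bibitem{An} D.~Anick, Diophantine equations, Hilbert series, and undecidable spaces, \textit{Ann. of Math.}
\textbf{122} (1985), 87--112.

\bibitem{BSh} Y.~Barnea, A.~Shalev, Hausdorff dimension, pro-$p$ groups, and Kac--Moody algebras,
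\textit{Trans. Amer. Math. Soc.} \textbf{349} (1997), 5073--5091.

\bibitem{Bar} L.~Bartholdi, Branch rings, thinned rings, tree enveloping rings, \textit{Israel J. Math.}
\textbf{154} (2006), 93--139.

\bibitem{Ber} G.~M.~Bergman, The diamond lemma for ring theory, \textit{Adv. Math.} \textbf{29} (1978),
178--218.

\bibitem{BS} I.~V.~Bondarenko, I.~O.~Samoilovych, On finite generation of self-similar groups of finite type,
\textit{Internat. J. Algebra Comput.} \textbf{23} (2013), 69--79.

\bibitem{CN} J.~Cassaigne, F.~Nicolas, On the decidability of semigroup freeness, \textit{RAIRO Theor. Inform.
Appl.} \textbf{46} (2012), 355--399.

\bibitem{FA} J.~Fari\~na-Asategui, Restricted Hausdorff spectra of $q$-adic automorphisms, \textit{Adv. Math.}
(2025).

\bibitem{G00} R.~I.~Grigorchuk, Just infinite branch groups, in: \textit{New Horizons in pro-$p$ Groups},
Progr. Math. \textbf{184}, Birkh\"auser, 2000, 121--179.

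\bibitem{G05} R.~I.~Grigorchuk, Solved and unsolved problems around one group, in: \textit{Infinite Groups:
Geometric, Combinatorial and Dynamical Aspects}, Progr. Math. \textbf{248}, Birkh\"auser, 2005, 117--218.

\bibitem{Kal} L.~Kaloujnine, La structure des $p$-groupes de Sylow des groupes sym\'etriques finis,
\textit{Ann. Sci. \'Ecole Norm. Sup.} \textbf{65} (1948), 239--276.

\bibitem{Nes} Yu.~V.~Nesterenko, Modular functions and transcendence questions, \textit{Sb. Math.}
\textbf{187} (1996), 1319--1348.

\bibitem{PR} J.~M.~Petschick, K.~Rajeev, On the Basilica operation, \textit{Groups Geom. Dyn.} \textbf{17}
(2023), 331--384.

\bibitem{Radi} S.~Radi, Groups of finite type: classification and structural properties, arXiv:2509.03927.

\bibitem{She} J.~B.~Shearer, A graded algebra with a non-rational Hilbert series, \textit{J. Algebra}
\textbf{62} (1980), 228--231.

\bibitem{Sieg} O.~Siegenthaler, Hausdorff dimension of some groups acting on the binary tree,
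\textit{J. Group Theory} \textbf{11} (2008), 555--567.

\bibitem{Sun} Z.~\v{S}uni\'c, Hausdorff dimension in a family of self-similar groups, \textit{Geom. Dedicata}
\textbf{124} (2007), 213--236.

\end{thebibliography}

\end{document}
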